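\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bul}{\smallskip\noindent$\bullet$\,\,\ }

\title{Three-dimensional inverse acoustic scattering problem by Faddeev's solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q\in L_\infty(\mathbb R^3)$ have compact support, and let $R$
be the response operator, which takes the incoming profile of a
solution of $u_{tt}-\Delta u+qu=0$ to its outgoing profile. A
theorem of M.I.Belishev and A.F.Vakulenko states that, for every
$\xi>0$, the compression of $R$ to the controls delayed by $\xi$
determines $q$ in $|x|\geqslant\xi$, together with the final states
produced by these controls.

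We give a short self-contained proof, which includes a recovery
procedure. The potential is expressed by a contour integral through
solutions of a linear equation built from the data. The main tool
is the Phragm\'en--Lindel\"of principle in a quadrant. No
controllability or unique continuation theorem is used.
\end{abstract}

\section{Introduction}

\subsubsection*{About the paper}

The exponentially growing solutions of L.D.Faddeev \cite{F1,F2} are
a classical means of recovering a potential from its complete
scattering data. Time-optimal recovery from a part of the data is
usually the task of the boundary control (BC-) method. For acoustic
scattering in $\mathbb R^3$, it was achieved in this way by Belishev
and Vakulenko \cite{BV}. Here we show that Faddeev's solutions give
the same result more directly, because they are holomorphic in one
component of the momentum.

\subsubsection*{Setups and results}

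\bul Let $q\in L_\infty(\mathbb R^3)$ be real and compactly
supported. Put $\Sigma:=[0,\infty)\times S^2$ and $\mathscr
F:=L_2(\Sigma)$. A {\it control} $f\in\mathscr F$ produces the {\it
wave} $u=u^f$ defined by
\begin{align}
\label{Eq 1} & u_{tt}-\Delta u+qu=0, && (x,t)\in\mathbb R^3\times\mathbb R;\\
\label{Eq 2} & u\!\mid_{|x|<-t}=0, && t<0;\\
\label{Eq 3} & \lim_{s\to+\infty}s\,u((s+\tau)\omega,-s)=f(\tau,\omega),
&& (\tau,\omega)\in\Sigma.
\end{align}
We normalize (\ref{Eq 3}) as in \cite{BVc}; the condition printed in
\cite{BV} differs by the immaterial change $f\mapsto-f$. The {\it
control operator} $W:\mathscr F\to L_2(\mathbb R^3)$ and the {\it
response operator} $R:\mathscr F\to\mathscr F$ are
$$
Wf:=u^f(\cdot,0),\qquad
(Rf)(\tau,\omega):=\lim_{s\to+\infty}s\,u^f((s+\tau)\omega,s).
$$
Both are bounded \cite{BV08}. This fact serves only to extend them
from the smooth controls, with which we work, to all of $\mathscr F$.

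\bul Let $\mathscr F^\xi$ consist of the controls that vanish for
$\tau<\xi$, and let $X^\xi$ be the orthogonal projection onto it.
Put $R^\xi:=X^\xi R\upharpoonright\mathscr F^\xi$ and
$W^\xi:=W\upharpoonright\mathscr F^\xi$. We prove the main result
of \cite{BV}.

\begin{Theorem}\label{T main}
For every $\xi>0$, the operator $R^\xi$ determines the potential
$q$ almost everywhere in $|x|\geqslant\xi$, and determines the
operator $W^\xi$. Both are recovered from $R^\xi$ by Steps 1--4 of
Section \ref{Sec Inverse}.
\end{Theorem}

\bul The idea is as follows. After the Laplace transform in time,
$R^\xi$ gives the scattering amplitude at energy $-k^2$ with an error
of order about $e^{2\xi k}$ as $k\to+\infty$. We test the amplitude
on Faddeev's solutions, which behave like $e^{ip\cdot x'+zx_3}$,
where $x=(x',x_3)$, $|p|=\rho$ and $k^2=z^2-\rho^2$. The data
control the outcome for real $z\gg\rho$, whereas the Fourier--Laplace
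transform of $q$ appears for $\rho\gg|z|$. The two regimes are
linked by holomorphy in a half-plane of $z$ that does not depend on
$\rho$. For each $\rho$, it turns the error estimate into an {\it
exact} identity, in which one can let $\rho\to\infty$.

\subsubsection*{Comments}

\bul The only earlier proof of Theorem \ref{T main} that we know is
the one in \cite{BV}. It rests on the description of the unreachable
states through polyharmonic functions, obtained in the separate
papers \cite{BV08,BVc}. It then adds controls of infinite energy,
builds a model Hilbert space, and recovers $W^\xi$ by the amplitude
integral, whose convergence is derived from geometrical optics. We
need none of these. The tools below are Neumann series, Fourier and
Laplace transforms, and the Phragm\'en--Lindel\"of principle in the
following form \cite[\S5.61]{T}: {\it a function holomorphic in a
quadrant, continuous in its closure, bounded on its sides, and of
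growth $O(e^{c|z|})$ is bounded.}

\bul The ingredients have the following origins. The Green operator
$\Gamma_z$, its holomorphy in $z$, and the linear equation relating
it to the usual amplitude are due to Faddeev \cite{F1,F2}. Two large
complex momenta with a fixed sum are used as in \cite{HN,SU}.
Continuation of the amplitude to complex directions is familiar from
problems at fixed energy \cite{St,N}. Expressing locality by an
exponential error and exploiting it by the Phragm\'en--Lindel\"of
principle comes from the one-dimensional local Borg--Marchenko
theorem \cite{S,GS,Be}.

The closest multidimensional argument is that of Feizmohammadi and
Krupchyk \cite{FK} for the local Calder\'on problem. They also carry
an exponential estimate over to large momenta with a fixed sum. Their
energy is fixed and their solutions need not be holomorphic in the
momentum, so they prove a new Phragm\'en--Lindel\"of principle for a
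nonlocal $\bar\partial$-inequality. In our problem the energy may
vary with $z$, and the classical principle is enough.

\section{Forward problem}

Throughout, $\xi>0$ is fixed. We also fix a ball $B=\{|x|<a\}$
containing ${\rm supp\,}q$, and positive numbers $k_0$, $b$ with
$$
k_0^2\geqslant2\|q\|_\infty,\qquad b\geqslant8a\|q\|_\infty .
$$
By $\|\cdot\|$ we denote the norm of functions and operators in
$L_2(B)$. The pairing $\langle v,w\rangle:=\int_Bvw\,dx$ is {\it
bilinear}. A hat denotes the Laplace transform, $\hat
v(k):=\int_{\mathbb R}e^{-kt}v(t)\,dt$.

\subsubsection*{Dynamical system}

\bul Let $f\in C_0^\infty((0,\infty)\times S^2)$ be extended by zero
to $\tau\leqslant0$. The function
$$
u_0^f(x,t):=\frac1{2\pi}\int_{S^2}f_\tau(t+x\cdot\theta,\theta)\,d\theta
$$
solves the free wave equation and obeys (\ref{Eq 2}). For
$x=(s+\tau)\omega$ and $t=\mp s$, take $\sigma=t+x\cdot\theta$ and
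the azimuth $\phi$ around $\omega$ as variables of integration. Then
$d\theta=(s+\tau)^{-1}d\sigma\,d\phi$, and $\theta\to\pm\omega$ for
bounded $\sigma$ as $s\to+\infty$. Hence
$s\,u_0^f((s+\tau)\omega,\mp s)\to\pm f(\pm\tau,\pm\omega)$. So
$u_0^f$ obeys (\ref{Eq 3}) and contributes nothing to the response.

By the Kirchhoff formula, the wave $u^f$ is the solution of
\begin{equation}\label{Eq Kirchhoff}
u^f=u_0^f-Ku^f,\qquad
(Ku)(x,t):=\int_B\frac{q(y)\,u(y,t-|x-y|)}{4\pi|x-y|}\,dy.
\end{equation}
On continuous functions with the norm $\sup_{\overline
B\times\mathbb R}e^{-k_0t}|u|$, the norm of $K$ is at most
$\|q\|_\infty\int_{\mathbb
R^3}\frac{e^{-k_0|y|}}{4\pi|y|}\,dy=\|q\|_\infty
k_0^{-2}\leqslant\frac12$. Therefore
\begin{equation}\label{Eq series}
u^f=\sum_{n\geqslant0}(-K)^nu_0^f.
\end{equation}

\bul Fix $\chi\in C_0^\infty(\mathbb R)$ with $\chi\geqslant0$ and
${\rm supp\,}\chi=[\xi,\xi+1]$. The perturbed plane wave
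$U_\theta:=(I+K)^{-1}[\chi'(t+x\cdot\theta)]$ is continuous in
$(x,t,\theta)$. For $x\in B$, it vanishes when $t<-a$ and obeys
$|U_\theta|\leqslant Ce^{k_0t}$. Thus the function
\begin{equation}\label{Eq r}
r(\tau,\theta,\omega):=\int_Bq(y)\,U_\theta(y,\omega\cdot y-\tau)\,dy,
\qquad\tau\in\mathbb R,
\end{equation}
is continuous, vanishes for $\tau>2a$, and obeys $|r|\leqslant
Ce^{-k_0\tau}$.

The control $f=\chi(\tau)h(\theta)$ with $h\in C^\infty(S^2)$
belongs to $\mathscr F^\xi$ and produces
$u^f=\frac1{2\pi}\int_{S^2}U_\theta\,h(\theta)\,d\theta$. Since
$s-|(s+\tau)\omega-y|\to\omega\cdot y-\tau$, equation (\ref{Eq
Kirchhoff}) gives
\begin{equation}\label{Eq R}
(Rf)(\tau,\omega)=-\frac1{8\pi^2}\int_{S^2}r(\tau,\theta,\omega)\,h(\theta)\,d\theta.
\end{equation}
As $h$ is arbitrary, {\it $R^\xi$ determines $r$ for
$\tau\geqslant\xi$}.

\subsubsection*{Stationary system}

\bul For $k\geqslant k_0$, let $G_k$ be the operator in $L_2(B)$
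with the kernel $\frac{e^{-k|x-y|}}{4\pi|x-y|}$ of
$(k^2-\Delta)^{-1}$. Since $\|G_k\|\leqslant k^{-2}$, the operator
$$
T_k:=(I+qG_k)^{-1}q=q-qG_kq+qG_kqG_kq-\dots
$$
obeys $\|T_k\|\leqslant2\|q\|_\infty$. Both $G_k$ and $T_k$ are
symmetric with respect to $\langle\cdot,\cdot\rangle$. The {\it
scattering amplitude} is
$$
A(k,\theta,\omega):=\langle T_ke^{k\theta\cdot x},e^{k\omega\cdot x}\rangle,
\qquad\theta,\omega\in S^2.
$$
For $k>k_0$, the Laplace transform of the equation for $U_\theta$
reads $\hat U_\theta=k\hat\chi(k)e^{k\theta\cdot x}-G_kq\hat
U_\theta$. Hence $q\hat U_\theta=k\hat\chi(k)\,T_ke^{k\theta\cdot
x}$, and (\ref{Eq r}) yields
\begin{equation}\label{Eq Laplace r}
\int_{\mathbb R}e^{k\tau}r(\tau,\theta,\omega)\,d\tau
=\langle q\hat U_\theta,e^{k\omega\cdot x}\rangle
=k\hat\chi(k)\,A(k,\theta,\omega).
\end{equation}

\bul We also use the exponentials
$$
E_p(x):=e^{ip\cdot x'+\kappa(p)x_3},\qquad
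\kappa(p):=\sqrt{k^2+|p|^2},\quad p\in\mathbb R^2.
$$
Since $k\leqslant\kappa(p)\leqslant k+|p|$, in the ball $B$ they obey
\begin{equation}\label{Eq E bounds}
|E_p|\leqslant e^{a\rho}e^{ak},\qquad|E_l/E_p|\leqslant e^{a\rho}
\qquad\text{for }|p|,|l|\leqslant\rho.
\end{equation}

\subsubsection*{Faddeev's solutions}

\bul Let $\tilde w(p,x_3):=\int e^{-ip\cdot x'}w(x',x_3)\,dx'$, where
$w\in L_2(B)$ is extended by zero. In this representation, $G_k$ is
the convolution in $x_3$ with $e^{-\kappa|s|}/2\kappa$. Faddeev's
operator is obtained by changing this kernel in a disc $|p|<\rho$.

For $\rho>0$ and $\Re z>0$, put $k^2=z^2-\rho^2$, so that
$\kappa=\kappa(p)=\sqrt{z^2-\rho^2+|p|^2}$. We take the root with
$\Re\kappa\geqslant0$. With $s_+:=\max\{s,0\}$, define
$$
\gamma(p,s):=\begin{cases}
\dfrac{e^{-\kappa|s|}}{2\kappa}, & |p|\geqslant\rho;\\[3mm]
\dfrac{e^{-\kappa|s|}-e^{\kappa s}}{2\kappa}=-\dfrac{\sinh\kappa s_+}{\kappa}, & |p|<\rho.
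\end{cases}
$$
Let $\Gamma_zw$ be the restriction to $B$ of the function with the
partial Fourier transform $\int\gamma(p,x_3-y_3)\,\tilde
w(p,y_3)\,dy_3$. For large real $z$ and $k=\sqrt{z^2-\rho^2}$,
subtracting the kernels gives $G_k-\Gamma_z=P$, where
\begin{equation}\label{Eq P}
Pw:=\int_{|p|<\rho}c_w(p)\,E_p\,dp,\qquad
c_w(p):=\frac{\langle w,1/E_p\rangle}{8\pi^2\kappa(p)}.
\end{equation}

\bul Fix $\eta\in\mathbb R^2$ and a unit vector $\nu\in\mathbb R^2$
orthogonal to it. For $\rho>|\eta|/2$ put
$$
p_\pm:=\frac\eta2\pm\sqrt{\rho^2-\frac{|\eta|^2}4}\;\nu,\qquad
E_\pm:=e^{ip_\pm\cdot x'+zx_3},\qquad
g_\pm:=E_\pm^{-1}\,\Gamma_z\,E_\pm.
$$
We have $|p_\pm|=\rho$, so that $\kappa(p_\pm)=z$ and
$E_\pm=E_{p_\pm}$. The product
$$
\mathcal E:=E_+E_-=e^{i\eta\cdot x'+2zx_3}
$$
does not depend on $\rho$.

\begin{Lemma}\label{L Green}
The operators $g_\pm$ are holomorphic in $\Re z>0$ and obey
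$\|g_\pm\|\leqslant4a/\Re z$. For fixed $z$, they and their adjoints
tend strongly to zero as $\rho\to\infty$.
\end{Lemma}
\begin{proof}
{\bf 1.}\,\,\,The kernel $\gamma$ is holomorphic in $z$. Indeed, for
$|p|\geqslant\rho$ the number $\kappa^2$ avoids $(-\infty,0]$, and
for $|p|<\rho$ the kernel is an entire function of $\kappa^2$. We
claim that
\begin{equation}\label{Eq kernel}
|e^{-zs}\gamma(p,s)|\leqslant d(p):=
\min\Big\{\frac1{|\kappa(p)|},\,\frac2{\Re z}\Big\},\qquad s\in\mathbb R.
\end{equation}
The quantity $2(\Re\sqrt\lambda)^2=|\lambda|+\Re\lambda$ does not
decrease when a positive number is added to $\lambda$. Hence
$\Re\kappa\geqslant\Re z$ for $|p|\geqslant\rho$, and
$\Re\kappa\leqslant\Re z$ for $|p|<\rho$. In both cases
$|e^{-zs}\gamma|\leqslant1/|\kappa|$, which proves (\ref{Eq kernel})
if $|\kappa|\geqslant\frac12\Re z$. Otherwise $|p|<\rho$, and
$|e^{-zs}\gamma|\leqslant s_+e^{(|\kappa|-\Re z)s_+}\leqslant2/\Re z$.

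{\bf 2.}\,\,\,After the partial Fourier transform, $g_\pm$ acts for
each $p$ in $L_2(-a,a)$ with the kernel $e^{-zs}\gamma(p_\pm+p,s)$,
$s=x_3-y_3$. This operator and its adjoint have norm at most
$2a\,d(p_\pm+p)$. By the Plancherel theorem,
$$
\|g_\pm v\|^2,\ \|g_\pm^*v\|^2\ \leqslant\
\frac{(2a)^2}{4\pi^2}\iint d(p_\pm+p)^2\,|\tilde v(p,y_3)|^2\,dp\,dy_3.
$$
This gives the norm bound. Holomorphy of $g_\pm$ follows from that
of the kernel and from (\ref{Eq kernel}). Finally, if
$p\cdot\nu\neq0$ then $\kappa(p_\pm+p)^2=z^2+2p_\pm\cdot
p+|p|^2\to\infty$ as $\rho\to\infty$. So the integral tends to zero
by dominated convergence.
\end{proof}

\bul Let $\Pi:=\{\Re z\geqslant b\}$. Denote by $\mathscr M$ the
space of bounded continuous functions $m:\Pi\to L_2(B)$ that are
holomorphic inside $\Pi$, with the norm $\|m\|_{\mathscr
M}:=\sup_\Pi\|m(z)\|$. By the choice of $b$, we have
$\|qg_\pm\|\leqslant\frac12$ in $\Pi$ for all $\rho$. Therefore
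\begin{equation}\label{Eq m}
m_\pm:=(I+qg_\pm)^{-1}q\in\mathscr M,\qquad
\|m_\pm\|_{\mathscr M}\leqslant2\|q\|,\qquad
\lim_{\rho\to\infty}\|m_\pm(z)-q\|=0.
\end{equation}
Here the inverse operator is applied to the function $q\in L_2(B)$.
The limit holds for each $z\in\Pi$, since
$\|m_\pm-q\|\leqslant2\|q\|_\infty\|g_\pm q\|$.

The functions $w_\pm:=E_\pm m_\pm$ satisfy
$w_\pm=q\,(E_\pm-\Gamma_zw_\pm)$; the expression in brackets is
Faddeev's solution. For large real $z$ we substitute
$\Gamma_z=G_k-P$ and obtain {\it Faddeev's equation}
\begin{equation}\label{Eq Faddeev}
w_\pm=T_k(E_\pm+Pw_\pm).
\end{equation}

\section{Inverse problem}\label{Sec Inverse}

\subsubsection*{Amplitude from the data}

\bul We write $F_1\approx F_2$ if, for every $\varepsilon>0$,
$$
F_1-F_2=O\big(e^{(2\xi+\varepsilon)k}\big)\qquad\text{as }k\to+\infty,
$$
uniformly in the directions $\theta,\omega\in S^2$ and the momenta
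$0<|p|,|l|\leqslant\rho$ that are present. In this relation {\it
$\rho$ is fixed, and the constants may depend on it in any way}.
Put
\begin{equation}\label{Eq A xi}
A^\xi(k,\theta,\omega):=\frac1{k\hat\chi(k)}
\int_\xi^\infty e^{k\tau}r(\tau,\theta,\omega)\,d\tau.
\end{equation}
This function is determined by $R^\xi$. The omitted part of the
integral (\ref{Eq Laplace r}) is $O(e^{\xi k})$, because
$|r|\leqslant Ce^{-k_0\tau}$. By the choice of $\chi$, we have
$\hat\chi(k)\geqslant c_\varepsilon e^{-(\xi+\varepsilon)k}$ with
$c_\varepsilon>0$. Hence
\begin{equation}\label{Eq A approx}
A^\xi\approx A.
\end{equation}

\bul The exponential $E_p$ is a plane wave whose complex direction
lies within $O(1/k)$ of the real sphere. For this reason, passing
to it does not spoil (\ref{Eq A approx}). For $p\neq0$ define
$\alpha=\alpha(p)>0$ by $k\sinh\alpha=|p|$, and put
$$
\theta_p(\beta):=\Big(\frac p{|p|}\sin\beta,\,\cos\beta\Big),\qquad
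D_p(\beta):=\frac1{2\pi}\sum_{|n|\leqslant3ak}e^{-n(\alpha+i\beta)},
$$
\begin{equation}\label{Eq F xi}
F^\xi(k,p,l):=\int_0^{2\pi}\!\!\int_0^{2\pi}D_p(\beta)\,D_l(\beta')\,
A^\xi\big(k,\theta_p(\beta),\theta_l(\beta')\big)\,d\beta\,d\beta'.
\end{equation}

\begin{Lemma}\label{L complex}
The relation $F^\xi(k,p,l)\approx\langle T_kE_p,E_l\rangle$ holds.
\end{Lemma}
\begin{proof}
For $x\in B$, the function $e^{k\theta_p(\beta)\cdot
x}=\sum_nh_n(x)e^{in\beta}$ is entire and $2\pi$-periodic in
$\beta$. It equals $E_p(x)$ at $\beta=i\alpha$. For
$|\Im\beta|\leqslant1$ we have
$|\Re\theta_p(\beta)|=\cosh\Im\beta<2$, so a shift of the contour
gives $|h_n|\leqslant e^{2ak-|n|}$. Since $\alpha\leqslant\rho/k$,
we get, uniformly in $B$,
$$
E_p-\int_0^{2\pi}D_p(\beta)\,e^{k\theta_p(\beta)\cdot x}\,d\beta
=\sum_{|n|>3ak}h_ne^{-n\alpha}=O(e^{-ak}).
$$
Now $T_k=O(1)$, and $E_p,E_l=O(e^{ak})$ by (\ref{Eq E bounds}). So
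the integral (\ref{Eq F xi}), taken with $A$ in place of $A^\xi$,
equals $\langle T_kE_p,E_l\rangle+O(1)$. It remains to use (\ref{Eq
A approx}) and the bound $|D_p|\leqslant(6ak+1)e^{3a\rho}$.
\end{proof}

\subsubsection*{Linear equation and inversion formula}

\bul We now write (\ref{Eq Faddeev}) to the accuracy that the data
allow. The unknown is $m\in\mathscr M$. With $z=\sqrt{k^2+\rho^2}$
and $w:=E_+m(z)$, we require
\begin{equation}\label{Eq main}
\langle w,E_l\rangle-\int_{|p|<\rho}F^\xi(k,p,l)\,c_w(p)\,dp
\ \approx\ F^\xi(k,p_+,l),\qquad0<|l|\leqslant\rho.
\end{equation}
This equation is linear in $m$. Once $a$ and $b$ are fixed, the
potential enters it only through $R^\xi$.

By (\ref{Eq E bounds}), the density $c_w$ stays bounded as
$k\to+\infty$ whenever $w=E_\pm m$ with $m\in\mathscr M$. Hence, by
Lemma \ref{L complex} and (\ref{Eq P}), equation (\ref{Eq main}) is
equivalent to
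\begin{equation}\label{Eq main'}
\langle w-T_k(E_++Pw),\,E_l\rangle\approx0.
\end{equation}
In particular, (\ref{Eq Faddeev}) shows that {\it $m_+$ is a
solution}. There are other solutions, but there is no need to single
out $m_+$ among them.

\begin{Lemma}\label{L formula}
Let $m_\rho$, $\rho>|\eta|/2$, be any solutions of (\ref{Eq main})
with $\sup_\rho\|m_\rho\|_{\mathscr M}<\infty$. Then, for every
$\varphi\in C_0^\infty(\xi,\infty)$,
\begin{equation}\label{Eq formula}
\int q(x)\,e^{i\eta\cdot x'}\varphi(x_3)\,dx=
\lim_{\rho\to\infty}\frac1{\pi i}\int_{b-i\infty}^{b+i\infty}
\hat\varphi(2z)\,\big\langle m_\rho(z),\,e^{i\eta\cdot x'+2zx_3}\big\rangle\,dz.
\end{equation}
\end{Lemma}
\begin{proof}
{\bf 1.}\,\,\,Fix $\rho$ and put $w:=E_+m_\rho$. For $z\in\Pi$
consider
\begin{align*}
J_\rho(z)&:=\langle w,\,E_--\Gamma_zw_-\rangle-\langle w_-,\,E_+-\Gamma_zw\rangle\\
&\phantom{:}=\langle\mathcal Em_\rho,\,1-g_-m_-\rangle-\langle\mathcal Em_-,\,1-g_+m_\rho\rangle.
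\end{align*}
By the second expression, Lemma \ref{L Green} and (\ref{Eq m}), the
function $J_\rho$ is continuous in $\Pi$, is holomorphic inside, and
obeys $|J_\rho(z)|\leqslant Ce^{2a\Re z}$.

For large real $z$, substitute $\Gamma_z=G_k-P$ in the first
expression. The terms with $G_k$ cancel by symmetry. Then (\ref{Eq
Faddeev}) for $w_-$ and the symmetry of $T_k$ give
\begin{align*}
J_\rho&=\langle w,\,E_-+Pw_-\rangle-\langle w_-,\,E_++Pw\rangle\\
&=\langle w-T_k(E_++Pw),\ E_-+Pw_-\rangle.
\end{align*}
Here $E_-=E_{p_-}$, and $Pw_-$ is an integral of the $E_l$ over
$|l|<\rho$ with a bounded density. Therefore (\ref{Eq main'})
implies $J_\rho\approx0$.

{\bf 2.}\,\,\,Choose $\xi'>\xi$ such that ${\rm
supp\,}\varphi\subset[\xi',\infty)$. Two integrations by parts give
$|z^2\hat\varphi(2z)|\leqslant Ce^{-2\xi'\Re z}$ in $\Pi$. So the
function $z^2\hat\varphi(2z)J_\rho(z)$ grows at most exponentially
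and is bounded on the line $\Re z=b$. It is also bounded on the ray
$z\geqslant b$, because $J_\rho\approx0$ and $k\leqslant z$. The ray
cuts $\Pi$ into two quadrants, and by the Phragm\'en--Lindel\"of
principle the function is bounded in both. Thus
$\hat\varphi(2z)J_\rho(z)=O(|z|^{-2})$ in $\Pi$. Closing the contour
to the right, we obtain
\begin{equation}\label{Eq exact}
\int_{b-i\infty}^{b+i\infty}\hat\varphi(2z)\,J_\rho(z)\,dz=0
\qquad\text{for every }\rho.
\end{equation}

{\bf 3.}\,\,\,Now let $\rho\to\infty$. On the line $\Re z=b$, the
difference
$$
J_\rho-\langle m_\rho-q,\,\mathcal E\rangle=
\langle q-m_-,\,\mathcal E\rangle-\langle\mathcal Em_\rho,\,g_-m_-\rangle
+\langle\mathcal Em_-,\,g_+m_\rho\rangle
$$
is bounded uniformly in $z$ and $\rho$. For fixed $z$, all three
terms on the right tend to zero. Indeed, $\mathcal E$ is fixed,
$m_\rho$ is bounded, $m_-\to q$ in norm by (\ref{Eq m}), and
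$g_-,g_+^*\to0$ strongly by Lemma \ref{L Green}. So (\ref{Eq exact})
and dominated convergence yield
$$
\lim_{\rho\to\infty}\int_{b-i\infty}^{b+i\infty}
\hat\varphi(2z)\,\langle m_\rho-q,\,\mathcal E\rangle\,dz=0.
$$
This is (\ref{Eq formula}), since $\frac1{\pi
i}\int_{b-i\infty}^{b+i\infty}\hat\varphi(2z)\,e^{2zx_3}\,dz=\varphi(x_3)$
by the inversion of the Laplace transform.
\end{proof}

\subsubsection*{Solving IP}

\bul The following procedure uses only $R^\xi$ and the numbers $a$
and $b$.

\smallskip\noindent{\bf Step 1.\,\,\,}Find $r$ for
$\tau\geqslant\xi$ from (\ref{Eq R}). Compute $A^\xi$ and $F^\xi$ by
(\ref{Eq A xi}) and (\ref{Eq F xi}).

\smallskip\noindent{\bf Step 2.\,\,\,}For each $\eta\in\mathbb R^2$
and $\rho>|\eta|/2$, take a solution $m_\rho$ of (\ref{Eq main})
whose norm exceeds the infimum over all solutions by at most $1$.
Since $m_+$ is a solution, (\ref{Eq m}) gives $\|m_\rho\|_{\mathscr
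M}\leqslant2\|q\|+1$.

\smallskip\noindent{\bf Step 3.\,\,\,}Apply (\ref{Eq formula}) and
invert the Fourier transform in $\eta$. This gives $\int
q(x',x_3)\varphi(x_3)\,dx_3$ for all $\varphi\in
C_0^\infty(\xi,\infty)$, and hence gives $q$ in the half-space
$x_3>\xi$. Repeat Steps 1--3 with the $x_3$-axis directed along each
vector of a countable dense subset of $S^2$. The half-spaces cover
$\{|x|>\xi\}$, so $q$ is recovered almost everywhere in
$|x|\geqslant\xi$.

\smallskip\noindent{\bf Step 4.\,\,\,}For $f\in
C_0^\infty((\xi,\infty)\times S^2)$, find $W^\xi f=u^f(\cdot,0)$
from the series (\ref{Eq series}). Only the recovered part of $q$
enters it. Indeed, $u_0^f$ vanishes for $|x|+t<\xi$, and $K$
preserves this property because $|y|+t-|x-y|\leqslant|x|+t$. So, for
$t\leqslant0$, every term of the series vanishes in the ball
$|x|<\xi$, and the values of $q$ in this ball are multiplied by zero.
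Such controls are dense in $\mathscr F^\xi$, so $W^\xi$ is recovered.

\bul No a priori bounds on $q$ are needed. One can run the procedure
with $a=n$ and $b=8n^2$ for $n=1,2,\dots$. From some $n$ on, these
values are admissible, so the procedure can be carried out and always
returns the same, correct, result. In particular, two potentials with
the same $R^\xi$ coincide almost everywhere in $|x|\geqslant\xi$.
Theorem \ref{T main} is proved.\qed

\subsubsection*{Comments}

\bul In \cite{BV} the waves are recovered first, and the potential
is read from them. Here the order is reversed, and the waves come
from the forward problem.

\bul Steps 1--3 use the symmetry of $T_k$ with respect to a bilinear
pairing, but neither self-adjointness nor positivity. Hence they
recover a {\it complex} bounded compactly supported potential as
well, from the responses (\ref{Eq R}) on $\tau\geqslant\xi$.

\bul The proof relies on the principal part of the equation being
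the Euclidean wave operator; the BC-method in general has no such
restriction. We make no claim about the stability of the procedure
or its numerical merits.

\begin{thebibliography}{99}

\bibitem{BV}
M.I.Belishev, A.F.Vakulenko. Three-dimensional inverse acoustic
scattering problem by the BC-method. {\em Zap. Nauchn. Sem. POMI},
533 (2024), 55--76; arXiv:2407.20191.

\bibitem{BVc}
M.I.Belishev, A.F.Vakulenko. On controllability of the acoustic
scattering dynamical system in $\mathbb R^3$. {\em Zap. Nauchn. Sem.
POMI}, 539 (2024), 31--43.

\bibitem{BV08}
M.I.Belishev, A.F.Vakulenko. Reachable and unreachable sets in the
scattering problem for the acoustical equation in $\mathbb R^3$.
{\em SIAM J. Math. Anal.}, 39 (2008), 1821--1850.

\bibitem{Be}
C.Bennewitz. A proof of the local Borg--Marchenko theorem. {\em
Comm. Math. Phys.}, 218 (2001), 131--132.

\bibitem{F1}
L.D.Faddeev. Increasing solutions of the Schr\"odinger equation.
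{\em Dokl. Akad. Nauk SSSR}, 165 (1965), 514--517.

\bibitem{F2}
L.D.Faddeev. The inverse problem in the quantum theory of
scattering.~II. {\em J. Soviet Math.}, 5 (1976), 334--396.

\bibitem{FK}
A.Feizmohammadi, K.Krupchyk. Complex geometric optics and the local
Calder\'on problem. arXiv:2612.48908.

\bibitem{GS}
F.Gesztesy, B.Simon. On local Borg--Marchenko uniqueness results.
{\em Comm. Math. Phys.}, 211 (2000), 273--287.

\bibitem{HN}
G.M.Henkin, R.G.Novikov. The $\bar\partial$-equation in the
multidimensional inverse scattering problem. {\em Russian Math.
Surveys}, 42 (1987), no.~3, 109--180.

\bibitem{N}
R.G.Novikov. The inverse scattering problem at fixed energy for the
three-dimensional Schr\"odinger equation with an exponentially
decreasing potential. {\em Comm. Math. Phys.}, 161 (1994), 569--595.

\bibitem{S}
B.Simon. A new approach to inverse spectral theory, I. Fundamental
formalism. {\em Ann. of Math.}, 150 (1999), 1029--1057.

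\bibitem{St}
P.Stefanov. Stability of the inverse problem in potential scattering
at fixed energy. {\em Ann. Inst. Fourier}, 40 (1990), 867--884.

\bibitem{SU}
J.Sylvester, G.Uhlmann. A global uniqueness theorem for an inverse
boundary value problem. {\em Ann. of Math.}, 125 (1987), 153--169.

\bibitem{T}
E.C.Titchmarsh. {\em The Theory of Functions}, 2nd ed. Oxford
University Press, 1939.

\end{thebibliography}

\noindent{\bf Key words:}\,\,acoustic scattering, time-optimal
recovery of a potential, Faddeev's Green operator,
Phragm\'en--Lindel\"of principle.
\bigskip

\noindent{\bf MSC:}\,\,35R30, 35L05, 35P25.

\end{document}
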